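# The Kashaev Equation Is Characterized by Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kashaev equation defines a two-valued recurrence on $\mathbb Z^3$. It has coherent solutions, in which each value is a rational function of earlier ones, and the algebraic degree of a solution on a box grows with the area of the box rather than with its volume. We prove that each of these properties characterizes it. Consider an equation of arbitrary degree on the unit cube of $\mathbb Z^d$, $d\ge3$, whose branch locus satisfies a nondegeneracy condition. If it has either property in all directions, then $d=3$ and it is the Kashaev equation up to a rational substitution in each variable. No symmetry or integrability is assumed. As applications, we classify the nondegenerate equations with factorized discriminants in dimension at least three, and show that no hyperdeterminant of format $2\times\dots\times2$ with four or more factors has coherent solutions.

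## 1 Introduction

Up to signs, the *Kashaev equation* says that Cayley's $2\times2\times2$ hyperdeterminant vanishes. Kashaev [6] derived it from the star-triangle transformation of the Ising model. Imposed on all unit cubes of $\mathbb Z^3$, it produces each new value from seven earlier ones by extracting a square root.

One would expect to need $N^3$ independent square roots to fill a box of side $N$. In fact $3N^2$ suffice. Kenyon and Pemantle [8] showed that the recurrence becomes birational once a square root is attached to each face. Leaf [9] called the resulting system the *K-hexahedron equations*. He described its solutions by a *coherence* condition, which makes each value a rational function of $26$ earlier ones. He also gave axioms, in every dimension $d$, for equations with the same behavior. All of his further examples have $d\le2$.

We show that, for nondegenerate equations, there are no further examples with $d\ge 3$. This remains true if one drops the axioms, allows equations of any degree, and allows coherence conditions of any range (Theorems 2.5 and 2.8). For a nondegenerate reflection-invariant equation, the result is a dichotomy. Either every generic solution on a box of side $N$ has degree at least $2^{N^d}$ over its initial values, or the equation is Kashaev's after a change of variables.

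Dimension two is quite different. Atkinson [2] and Kassotakis and Nieszporski [7] studied multivalued equations on $\mathbb Z^2$ that become single-valued after adding edge variables. Atkinson and Nieszporski [3] found eight families of them, including an elliptic one, by requiring the discriminants to factor. They also observed the two-dimensional form of coherence and its effect on the number of solutions.

The classifications by Adler, Bobenko and Suris [1] and by Tsarev and Wolf [11] concern single-valued equations and assume multidimensional consistency. Our hypothesis is closer to Veselov's idea [13] of recognizing integrable correspondences by their slow growth.

Section 2 contains the definitions and results. The proofs are arranged as follows.

| Step | Section |
|---|---|
| From coherence to a condition on a single cube | 3 |
| Pairs of covers with a rational fiber product | 4 |
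| Curves attached to facets; exclusion of $d\ge4$ | 5 |
| Derivation of the Kashaev equation for $d=3$ | 6 |
| Converse statements and applications | 7 |

## 2 Coherent equations in $\mathbb Z^d$

Let $V=\{0,1\}^d$. A *facet* is a set $F=\{v\in V: v_i=\varepsilon\}$, and $F'$ denotes the opposite facet. We abbreviate $S\setminus\{v\}$ to $S\setminus v$.

**Definition 2.1.** An *equation* is an irreducible complex polynomial $f$ in variables indexed by $V$ that involves all of them. Let $\Omega$ be an algebraic closure of the function field of $\{f=0\}$, and let $z_v\in\Omega$ be the coordinate functions. Any $2^d-1$ of them are algebraically independent. For $S\subseteq V$, we write $[S]$ for the algebraic closure of $\mathbb C(z_S)=\mathbb C(z_v:v\in S)$ in $\Omega$.

The maps $v_i\mapsto1-v_i$ generate a group of order $2^d$. The images of $f$ under this group are its *reflections*. If all of them are proportional to $f$, then $f$ is *reflection-invariant*.

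**Definition 2.2.** For $d=3$, the *Kashaev polynomial* is
$$K(u)=2\sum_{i=1}^4 a_i^2-\Big(\sum_{i=1}^4a_i\Big)^2-4\prod_{|v|\text{ even}}u_v-4\prod_{|v|\text{ odd}}u_v,$$
where the $a_i$ are the products of the $u_v$ over the four pairs of opposite vertices. An equation is *of Kashaev type* if there are $u_v\in\Omega$ and rational functions $R_v\in\mathbb C(t)$ with $K(u)=0$ and $z_v=R_v(u_v)$ for all $v$.

Attach the binomial $u_pu_r+u_qu_t$ to the facet whose vertices are $p,q,r,t$ in cyclic order. The discriminant of $K$ in $u_w$ is $16$ times the product of the binomials of the three facets not containing $w$. Explicitly [9, Section 2], $K=0$ says that
$$u_{000}^2u_{111}=u_{100}y_1^2+u_{010}y_2^2+u_{001}y_3^2+2y_1y_2y_3-u_{100}u_{010}u_{001},\tag{2.1}$$
where $y_i$ is a suitable square root of the binomial of the facet $v_i=0$.

**Definition 2.3.** An irreducible $g\in\mathbb C[z_{V\setminus w}]$ is a *branch polynomial at $w$* if $\mathbb C(z_V)/\mathbb C(z_{V\setminus w})$ is ramified along $g$. Equivalently, a small loop around $\{g=0\}$ permutes the solutions $z_w$ nontrivially. The equation is *nondegenerate* if, for each $w$ and each facet $F\not\ni w$, some branch polynomial at $w$ involves all the variables $z_v$, $v\in F$ (and possibly others).

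**Definition 2.4.** A point of the box $\{0,\dots,N\}^d$ is *initial* if one of its coordinates is $0$. A *generic solution* is an array $(x_s)$ on the box, with values in an extension of $\mathbb C$, that satisfies $f$ on each unit cube and has algebraically independent initial values. Let $D_f(N)$ be the minimum, over all generic solutions, of the degree of the field generated by all values over the field generated by the initial values.

We call $f$ *coherent* if, in some generic solution on some box, some non-initial value $x_s$ is a rational function of the values $x_t$ with $t\not\ge s$.

The following is our main result.

**Theorem 2.5.** *Let $d\ge3$, and let $f$ be nondegenerate and reflection-invariant. The following are equivalent:*

- *(a) $\log D_f(N)=O(N^{d-1})$;*
- *(b) $D_f(N)<2^{N^d}$ for at least one $N$;*
- *(c) $f$ is coherent;*
- *(d) $d=3$ and $f$ is of Kashaev type.*

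*Without reflection invariance, (d) still follows if every reflection of $f$ satisfies (b) or (c).*

We deduce it from a statement about a single cube.

**Definition 2.6.** Let $\Lambda_w$ be the compositum of the fields $[F]$ over the $d$ facets $F\not\ni w$. The equation is *solvable by facets* if $z_w\in\Lambda_w$ for all $w\in V$.

**Proposition 2.7.** *If $f$ is coherent, then $z_w\in\Lambda_w$ for $w=(1,\dots,1)$.*

**Theorem 2.8.** *Let $d\ge3$. An equation is nondegenerate and solvable by facets if and only if $d=3$ and it is of Kashaev type.*

**Remark 2.9.** Suppose that an equation becomes single-valued in all directions after one adjoins face variables, each algebraic over the vertex variables of its face. Then it is solvable by facets. Thus Theorem 2.8 covers analogues of the K-hexahedron equations with any number of face variables, given by radicals or by arbitrary algebraic functions.

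**Corollary 2.10.** *Let $d\ge3$.*

*(a) Let $f$ be an equation of degree two in each variable. Suppose that, for each $w$, its discriminant in $z_w$ is a square times $\prod_{F\not\ni w}f_F(z_F)$. Suppose that each polynomial $f_F$ has an irreducible factor of odd multiplicity involving all the variables of $F$. Then $d=3$, and $f=0$ is the Kashaev equation up to Möbius transformations of the variables.*

*(b) Let $f$ be an irreducible polynomial in variables indexed by the lattice points of a box $\prod[0,a_i]$, $a_i\ge1$, satisfying Leaf's axioms [9, Section 10]. That is, $f$ is invariant under the reflections of the box, and is quadratic in the top corner variable with discriminant $f_1\cdots f_d$. Here $f_i$ is a polynomial on the box with $a_i$ lowered by one, invariant under the reflections of that box. Suppose that each $f_i$ has an irreducible factor of odd multiplicity involving $2^{d-1}$ corner variables of the original box. Then $d=3$ and $f=cK(\alpha_vz_v+\beta_v)$, where the $z_v$ are the corner variables and $c,\alpha_v,\beta_v$ are algebraic functions of the other variables.*

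Tsarev and Wolf [12] asked whether larger hyperdeterminants define integrable systems. They found numerically that the one of format $2\times2\times2\times2$ is not consistent on the $5$-cube. In terms of growth, all binary formats can be settled at once.

**Corollary 2.11.** *For $d\ge4$, the hyperdeterminant $f$ of format $2\times\dots\times2$ with $d$ factors is not coherent, and $D_f(N)\ge2^{N^d}$ for all $N$.*

**Remark 2.12.** Nondegeneracy cannot be dropped. Equations of degree one in each variable are solvable by facets. So is the equation obtained for $d>3$ by substituting into $K$ the sums of the $z_v$ over the eight fibers of a projection $V\to\{0,1\}^3$. We do not classify degenerate equations.

## 3 Proof of Proposition 2.7

We first show that the values of a generic solution on any unit cube form a generic point of $\{f=0\}$. Add the non-initial points in lexicographic order. We claim that, at each stage, the values at the highest known points on the lines parallel to $\mathbf 1=(1,\dots,1)$ form a transcendence basis. When $s$ is added, the other vertices of the cube with top vertex $s$ belong to this set, so their values are independent. Since $f$ involves both $x_s$ and $x_{s-\mathbf 1}$, we may exchange the latter for the former. This proves both assertions.

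Now let $s$ be as in Definition 2.4, and put $c=s-\mathbf 1$. Let $Y$ be the set of points $t$ of the box with $t_i=c_i$ for some $i$, and let $H_i=\{t:t_i\le c_i\}$. Solving outward from $c$, we see that every value is algebraic over $\mathbb C(x_Y)$, and that every value in $H_i$ is algebraic over $\mathbb C(x_{Y\cap H_i})$. The set $Y$ has as many points as the initial set, so $x_Y$ is a transcendence basis.

The points $t\not\ge s$ form the union of the $H_i$. Coherence therefore gives an identity
$$Q\,x_s=\sum_m\prod_{i=1}^d b_{im},$$
with $0\ne Q\in\mathbb C[x_Y]$ and $b_{im}$ integral over $\mathbb C[x_{Y\cap H_i}]$. We finish by a standard specialization argument.

Let $Z\subseteq Y$ consist of the vertices of the cube $c+V$ other than $s$. Let $k$ be the algebraic closure of $\mathbb C(x_Z)$, which contains $x_s$. Assign complex values to the variables $x_{Y\setminus Z}$ so that $Q$ remains nonzero. The resulting $k$-algebra homomorphism $k[x_{Y\setminus Z}]\to k$ extends to the integral extension generated by the $b_{im}$. It sends $b_{im}$ to an element algebraic over $\mathbb C(x_{Z\cap H_i})$. The sets $Z\cap H_i$ are the facets of the cube that do not contain $s$, and the proposition follows. ∎

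## 4 Preliminaries on fields and covers

We treat a finite extension of $k(t)$, with $k$ algebraically closed, as a cover of the $t$-line. Every such $k$ below is abstractly isomorphic to $\mathbb C$, so topological arguments apply. Extending the field of constants changes neither the degree, the genus, nor the ramification of a cover. We use the following standard facts.

**(F1)** If $S\cup T\ne V$, then $[S]$ and $[T]$ are linearly disjoint over $[S\cap T]$. In particular, $[S]\cap[T]=[S\cap T]$.

**(F2)** If $H/H_0$ is Galois and $R\supseteq H_0$, then every field $D$ between $R$ and $RH$ equals $R(D\cap H)$.

**(F3)** Let $\tau$ lie in the inertia group of a valuation $\nu$ of $\Omega$. If $\tau$ preserves a subfield on which $\nu$ is trivial, then $\tau$ fixes that subfield pointwise. In characteristic zero, an extension is unramified at $\nu$ exactly when the inertia group fixes it.

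**(F4)** A cover of $\mathbb P^1_k$, $k\supseteq\mathbb C$, whose branch points lie in $\mathbb P^1(\mathbb C)$ is obtained from a cover over $\mathbb C$ by extension of constants. A finite extension of $\mathbb C(t_1,\dots,t_m)$ that is unramified along every irreducible polynomial is trivial. See [5, Exposés X–XIII].

Given two covers $E_1,E_2$ of a line, call a branch point of one of them *private* if it is not a branch point of the other. The next lemma belongs to the study of rational components of curves $A(x)=B(y)$; see [10] for that subject.

**Lemma 4.1.** *Let $E_1,E_2$ be finite extensions of $k(t)$ whose compositum has genus zero. Suppose that each has a private branch point. Put $B=E_1\cap E_2$. Then for some $n\ge2$:*

- *(a) each $E_i/B$ has degree $n$ and monodromy group $S_n$, and $[E_1E_2:B]=n^2$;*
- *(b) each $E_i$ has exactly one private branch point; above it lies exactly one ramified point, of index two, and $B$ is the largest subcover of $E_i$ unramified over it;*
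- *(c) $E_1/B$ and $E_2/B$ have the same ramification indices over each point of $B$ not lying above a private point.*

*Proof.* Let $B_i$ be the largest subcover of $E_i$ unramified over its private points, and let $n_i=[E_i:B_i]\ge2$. For now, put $B=B_1B_2$.

In the Galois group of the normal closure of $E_1E_2$, consider the normal subgroup generated by inertia at the private points of $E_1$. It acts transitively on the $n_1$ embeddings of $E_1$ over $B_1$, and trivially on all embeddings of $E_2$. The same holds with the indices exchanged. Hence $[E_1E_2:B]=n_1n_2$ and $[E_iB:B]=n_i$.

Let $r_i\ge1$ be the total ramification of $E_iB/B$ above the private points. All the curves involved are rational, so the Riemann–Hurwitz formula for $E_1E_2$ over $E_2B$ and over $E_1B$ gives
$$n_2r_1\le2n_1-2,\qquad n_1r_2\le 2n_2-2.\tag{4.1}$$

We claim that $n_1=n_2$. The *index* of a permutation is its degree minus its number of cycles. The monodromy of $E_1E_2/B$ is a tuple in $S_{n_1}\times S_{n_2}$ with product $1$. It acts transitively on the $n_1n_2$ pairs, with total index $2n_1n_2-2$. Replace each entry $(\sigma,1)$ or $(1,\sigma)$ coming from a private point by a shortest factorization into transpositions. This preserves transitivity and total index. We may arrange the loops so that the new tuple has consecutive entries $\alpha=(\sigma_1,1)$ and $\beta=(1,\sigma_2)$, with $\sigma_i$ transpositions. Let $\Gamma$ be the group it generates.

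Merge $\alpha,\beta$ into the single entry $\alpha\beta$, and let $\Gamma'$ be the group generated by the resulting tuple. The total index drops by $n_2+n_1-(n_1+n_2-2)=2$. By Riemann–Hurwitz, $\Gamma'$ is not transitive on pairs. The permutation modules $U_i=\mathbb C^{n_i}$ therefore satisfy
$$\dim\operatorname{Hom}_{\Gamma'}(U_1,U_2)>1=\dim\operatorname{Hom}_\Gamma(U_1,U_2).$$

The groups $\Gamma$ and $\Gamma'$ have the same transitive image in $S_{n_i}$. Let $H$ be the normal closure of $\alpha\beta$ in $\Gamma'$. Its image in $S_{n_i}$ is generated by transpositions, so it is the product of the symmetric groups on $b_i$ blocks of equal size $s_i$. Write $U_i=U_i^H\oplus W_i$. As an $H$-module, $W_i$ is a sum of $b_i$ nonisomorphic irreducibles of dimension $s_i-1$. These are permuted transitively by $\Gamma'$, so $W_i$ is irreducible under $\Gamma'$.

Both $\alpha$ and $\beta$ act trivially on $U_1^H$ and $U_2^H$, so these summands contribute only one dimension to $\operatorname{Hom}_{\Gamma'}$. Thus $W_1\cong W_2$ as $\Gamma'$-modules. Restricting to $H$ gives $b_1=b_2$ and $s_1=s_2$, proving the claim.

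Now (4.1) gives $r_1=r_2=1$, so no factorization was needed. Since $[B:B_i]$ divides $r_i$, we have $B=B_1=B_2$. The blocks define a subcover of $E_i$ unramified over its private point, so $b_i=1$. This proves (a) and (b), and shows that $B=E_1\cap E_2$. Finally, $U_1\cong U_2$ as $\Gamma'$-modules, so every other entry of the tuple has the same cycle type in both factors. This is (c). ∎

## 5 Curves attached to facets

In Sections 5 and 6, we assume that $d\ge3$ and that $f$ is nondegenerate and solvable by facets. We put $k_{vw}=[V\setminus\{v,w\}]$.

Call an element of $[F\setminus v]$ *essential* if it lies in no $[S]$ with $S\subsetneq F\setminus v$. By (F1), it then lies in no $[G\setminus v]$ for another facet $G\ni v$.

**Lemma 5.1.** *For each facet $F\not\ni w$, some branch polynomial at $w$ involves exactly the variables of $F$. For $v\in F$, the cover $k_{vw}(z_v,z_w)$ of the $z_v$-line has an essential branch point in $[F\setminus v]$.*

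*Proof.* Take $g$ as in Definition 2.3. Choose an extension $\nu$ of the $g$-adic valuation to $\Omega$, and an inertia element $\tau$ that moves $z_w$. By (F3), $\tau$ fixes $[S]$ whenever $S\subseteq V\setminus w$ omits a variable of $g$. Since $\tau$ does not fix $\Lambda_w$, the variables of $g$ lie in one facet, which must be $F$. Moreover, $\tau$ fixes $k_{vw}$, so the cover is ramified over a root of $g$ in $z_v$. This root is essential because $g$ is irreducible and involves all the variables of $F$. ∎

Let $v\ne w$ be vertices that are not opposite. Choose $j$ with $v_j=w_j$, and let $v',w'$ be obtained by changing the $j$-th coordinate. Put
$$\kappa=[V\setminus\{v,v',w,w'\}],\qquad A=\overline{\kappa(z_v,z_{v'})}=k_{ww'},\qquad A'=\overline{\kappa(z_w,z_{w'})}=k_{vv'}.\tag{5.1}$$

**Lemma 5.2.** *(a) $A\cap A'=\kappa$.*

*(b) No nonzero $\kappa$-derivation of $A$ extends to a derivation that kills both $z_w$ and $z_{w'}$.*

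*Proof.* (a) Suppose that $h\in(A\cap A')\setminus\kappa$. By (F1), $h$ is transcendental over $\kappa(z_{v'})$ and over $\kappa(z_{w'})$. In particular, $A'=\overline{\kappa(h,z_{w'})}$.

Take $g,\nu,\tau$ as in the preceding proof, for the facet containing $v',w'$ but not $v,w$. The valuation $\nu$ is trivial on $A$. The relation $g=0$ makes the residues of $z_{v'}$ and $z_{w'}$ algebraic over one another relative to $\kappa$. Hence the residues of $h$ and $z_{w'}$ are algebraically independent over $\kappa$, and $\nu$ is trivial on $A'$. Now $\tau$ fixes $A$ and $z_{w'}$, so it preserves $A'$. By (F3), it fixes $z_w$, a contradiction.

(b) Let $\delta$ be such a derivation. Normalize the irreducible relation between $z_w$ and $z_{w'}$ over $A$ so that one coefficient is $1$. Applying $\delta$ shows that all its coefficients lie in $A_0=A\cap\ker\delta$. This field has transcendence degree at most one over $\kappa$. Since $z_w,z_{w'}$ are independent over $\kappa$ and dependent over $A_0$, we get $\kappa\ne A_0\subseteq A'$. This contradicts (a). ∎

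**Definition 5.3.** For $v\in F$, let $E_{F,v}=[F]\cap\big([F\setminus v]\Lambda_v\big)$.

This is an algebraic extension of $[F\setminus v](z_v)$, not yet known to be finite. It will play the role of a face variable.

**Lemma 5.4.** *Let $x$ be the neighbor of $v$ outside $F$. Then $k_{vx}E_{F,v}=k_{vx}E_{F',x}$. In particular, this field contains $z_x$, and some finite subcover of $E_{F,v}$ has an essential branch point.*

*Proof.* Let $R\subseteq k_{vx}$ be the compositum of $[F\setminus v]$, $[F'\setminus x]$, and the fields $[G]$ for the facets $G$ containing neither $v$ nor $x$. Then $[F\setminus v]\Lambda_v$ is the compositum $R\cdot[F']$, and $[F'\setminus x]\Lambda_x=R\cdot[F]$. The intersection of these two fields contains $z_v$ and $z_x$. By (F2), it equals both $RE_{F,v}$ and $RE_{F',x}$. The last assertion follows from Lemma 5.1. ∎

For $v\ne w$, put $D_{vw}=k_{vw}\Lambda_v\cap k_{vw}\Lambda_w$. This field contains $z_v$, $z_w$, and $E_{F,v}$ for each facet $F$ containing $v$ but not $w$.

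**Proposition 5.5.** *If $v$ and $w$ are not opposite, then every finite subcover of $D_{vw}/k_{vw}(z_v)$ has genus zero.*

*Proof.* Write $k=k_{vw}$, use the notation (5.1), and set $\kappa_1=\overline{\kappa(z_{v'})}$ and $\kappa_2=\overline{\kappa(z_{w'})}$. Let $D$ be a finite subcover of positive genus. Enlarging it, we may assume that $z_w\in D$.

A facet containing $v$ but not $w$ does not contain $w'$. Hence $D\subseteq kA$, and similarly $D\subseteq kA'$. By (F1) and (F2), $D$ arises by extension of constants from a function field over $\kappa_1$ inside $A$, and also from one over $\kappa_2$ inside $A'$. Its point in the coarse moduli space of curves is therefore defined over $\kappa_1\cap\kappa_2=\kappa$. We obtain a smooth projective curve $C_0$ over $\kappa$, and points $P\in C_0(A)$ and $P'\in C_0(A')$, such that
$$D=k(P)=k(P').$$
Thus $P'=\varphi(P)$ for an automorphism $\varphi$ of $C_0$ over $k$.

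If the genus is at least two, then $\varphi$ is defined over $\kappa$. This gives $P'\in C_0(A\cap A')=C_0(\kappa)$, which is absurd. So the genus is at most one, for every pair of vertices that are not opposite.

Next we show that $k_{ab}(z_a,z_b)$ has genus zero for every edge $\{a,b\}$. By Lemma 5.4, it comes from a finite subcover $E$ of $E_{F,a}$, where $F\not\ni b$. Take another facet $G\ni a$, and a finite subcover of $E_{G,a}$ with an essential branch point. Its compositum with $E$ is ramified over $E$. It also lies in $D_{ac}$, where $c\notin F\cup G$ is at distance two from $a$, so it has genus at most one. By Riemann–Hurwitz, $E$ has genus zero.

It remains to exclude genus one for $D$. Choose an origin on $C_0$. After replacing $P$ by its image under an automorphism over $\kappa$, we have $P'=P+c$ with $c\in C_0(k)$. For $\sigma\in\operatorname{Gal}(\Omega/A(z_w,z_{w'}))$,
$$\sigma P'-P'=\sigma c-c\in C_0(A'\cap k)=C_0(\kappa_2).$$
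The sum of the $m$ conjugates of $P'$ is thus $Q=mP'+c'$, with $c'\in C_0(\kappa_2)$. It is defined over $A(z_w,z_{w'})$, which is the function field of a rational curve over $A$. Since a rational curve has only constant maps to $C_0$, we have $Q\in C_0(A)$. Hence $Q\in C_0(A\cap A')=C_0(\kappa)$. This forces $P'\in C_0(\kappa_2)$, a contradiction. ∎

**Proposition 5.6.** *We have $d=3$. For each $v$, there are $u_v\in[\{v\}]$ with $z_v\in\mathbb C(u_v)$, an integer $n_v\ge2$, and a finite set $\Sigma_v\subset\mathbb P^1(\mathbb C)$ with the following properties for all facets $F\ni v$.*

- *(a) $E_{F,v}$ is a cover of the $u_v$-line of degree $n_v$ with monodromy group $S_{n_v}$. Over a common field of constants, the compositum of two of these covers has degree $n_v^2$.*
- *(b) Its branch points are the points of $\Sigma_v$ and one essential point $\rho_{F,v}$. The local monodromy at $\rho_{F,v}$ is a transposition, and the ramification indices over $\Sigma_v$ do not depend on $F$.*

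*Proof.* Let $F_1,\dots,F_d$ be the facets containing $v$. Choose finite subcovers $E_i$ of $E_{F_i,v}$ with essential branch points. Extend their constants to $k_{v\bar v}$, where $\bar v$ is opposite to $v$. An essential branch point of $E_i$ is not a branch point of any other $E_j$. By Proposition 5.5, the compositum of any $d-1$ of the $E_i$ has genus zero.

If $d\ge4$, then Lemma 4.1 applies to the pair $E_1E_2$, $E_3$. The first of these has two private branch points, a contradiction. Hence $d=3$.

Apply Lemma 4.1 to the pairs $E_i,E_j$. By part (b), their intersections are all the same field $B$, which is determined by any one $E_i$. By part (a), the $E_i$ have the same degree. Fixing $E_2$ and enlarging $E_1$ shows that $E_{F_1,v}$ is finite. We may therefore take each $E_i$ to be all of $E_{F_i,v}$.

Every branch point other than the three essential ones is common to all three covers, so it is constant by (F1). By (F4), the rational cover $B$ comes from a cover $\mathbb C(u_v)/\mathbb C(z_v)$. The remaining statements follow from Lemma 4.1. ∎

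## 6 Derivation of the Kashaev equation

Put $M=\mathbb C(u_V)$ and $L_F=M\cap[F]$. We have $u_x\in\Lambda_v$ for $x\ne v$, and $u_v\in E_{F,v}$. Hence $L_F\subseteq E_{F,v}$ for all $v\in F$. The group $\mathcal G=\operatorname{Gal}(\Omega/M)$ preserves each $[S]$, and therefore each $E_{F,v}$.

**Lemma 6.1.** *For $v\in F$, we have $M\cap[F\setminus v]=\mathbb C(u_{F\setminus v})$. This field contains $\rho_{F,v}$.*

*Proof.* The field $D=M\cap[F\setminus v]$ is finite over $\mathbb C(u_{F\setminus v})$. For $x\in F\setminus v$, the field $[F\setminus x]D$ is a subcover of $E_{F,x}$ unramified over $\rho_{F,x}$. Since $S_{n_x}$ is primitive, it is the trivial cover of the $u_x$-line. Thus $D$ is unramified along every irreducible polynomial, and (F4) applies. Finally, $\mathcal G$ fixes the unique nonconstant branch point $\rho_{F,v}$, so this point lies in $M$. ∎

For an edge $\{w,w'\}$, let $\{v,v'\}$ be the opposite edge, labeled as in (5.1). Write $u=u_w$ and $u'=u_{w'}$. Let $G_1,G_2$ be the facets containing the edge, and let $H$ be the facet containing $w$ but not $w'$. Let $C$ be the rational curve over $A$ with function field
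$$A(C)=AE_{H,w}=AE_{H',w'}.$$
This field contains $M$. The functions $u$ and $u'$ have degrees $n_w$ and $n_{w'}$ on $C$.

**Lemma 6.2.** *Every $n_x$ equals $2$.*

*Proof.* Suppose that $n=n_x\ge3$, and let $F\ni x$. The cover $E_{F,x}$ has no nontrivial automorphism over the $u_x$-line. So an element of $\mathcal G$ that fixes $[F\setminus x]$ also fixes $E_{F,x}$. The fixed field of $\mathcal G$ in $E_{F,x}$ is $L_F$, and Galois theory gives $E_{F,x}=[F\setminus x]L_F$.

By Lemma 6.1, extending constants does not change the degree of $L_F$, so $[L_F:\mathbb C(u_F)]=n$. For any $x'\in F$, the field $[F\setminus x']L_F$ is then a subcover of $E_{F,x'}$ of degree $n$. By primitivity it is all of $E_{F,x'}$. Consequently the degree is $n$ at every vertex, and every $E_{F,x}$ is generated by $L_F$.

Fix an edge, and view $\kappa L_{G_i}$ as a cover of $\mathbb P^1\times\mathbb P^1$ with coordinates $(u,u')$. By Proposition 5.6, its branch locus consists of the lines $u\in\Sigma_w$, the lines $u'\in\Sigma_{w'}$, and one further curve. That curve has degree one in each variable, so it is the graph $u=\mu(u')$ of a Möbius transformation. Since $\rho_{G_i,w}$ is essential, $\mu$ is not defined over $\mathbb C$.

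Suppose that $\sigma\in\Sigma_{w'}$ and $\mu(\sigma)\notin\Sigma_w$. Over a small punctured disc around $u'=\sigma$, the complement of the branch locus is topologically a product. The loop around the line $u'=\sigma$ then centralizes the monodromy group $S_n$ of a fiber, so it acts trivially. This is impossible for a branch line. By symmetry, $\mu(\Sigma_{w'})=\Sigma_w$. As $\mu$ is not defined over $\mathbb C$, these sets have at most two points.

The total ramification over $\Sigma_w$ is $2n-3>n-1$. Hence $\Sigma_w$ has two points, one with a single preimage and one with two preimages. Move them to $\infty$ and $0$ respectively, and do the same for $w'$. The graph becomes $u(u')^{\varepsilon}=c$, with $\varepsilon=\pm1$.

In the coordinates $t=u(u')^\varepsilon$ and $u'$, the complement of the branch locus is $(\kappa^*\setminus\{c\})\times\kappa^*$. The second factor again acts trivially, so our cover is pulled back from a cover $T_i$ of the $t$-line. Total ramification occurs at $\infty$ and not at $0$, both for $u$ and for $u'$. Thus $\varepsilon=1$ for both $i$.

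By Proposition 5.6(a), $[T_1T_2:\kappa(t)]=n^2$. By Lemma 5.2(a), $t=uu'\notin A$. Since $T_1T_2\subseteq A(C)$, the function $t$ has degree at least $n^2$ on $C$. But its degree is at most $2n$, a contradiction. ∎

Each $\Sigma_x$ now consists of one point, which we move to $\infty$.

**Lemma 6.3.** *For each facet $F$, there is an irreducible $g_F\in\mathbb C[u_F]$, of degree exactly one in each variable, such that $y_F=\sqrt{g_F}$ generates $E_{F,x}$ over $[F\setminus x]$ for every $x\in F$.*

*Proof.* By Lemma 6.1, $u_x=\rho_{F,x}$ is the zero set of an irreducible polynomial $g_{F,x}$. It is linear in $u_x$ and involves all the variables of $F$. It suffices to show that $g_{F,a}$ and $g_{F,b}$ are proportional for adjacent $a,b\in F$.

Let $c$ be the neighbor of $b$ outside $F$. Consider the covers $\Gamma=k_{ac}(u_a,z_c)$ and $E=k_{ac}E_{F,a}$ of the $u_a$-line. Their compositum has genus zero by Proposition 5.5. By the proof of Lemma 5.1, $\Gamma$ has an essential branch point for each of the two facets containing $a$ but not $c$. If $\Gamma$ were unramified over $\rho_{F,a}$, then $E$ would have a private branch point and $\Gamma$ would have two. This contradicts Lemma 4.1.

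So there is a valuation $\nu$ over $u_a=\rho_{F,a}$, with an inertia element over $k_{ac}(u_a)$ that moves $z_c$. On $\mathbb C(u_{V\setminus c})$, this is the $g_{F,a}$-adic valuation. By (F3), the inertia element fixes $k_{bc}(u_b)$. Since $z_c\in k_{bc}E_{F,b}$, the latter cover is ramified at $\nu$. Its only finite branch point is $\rho_{F,b}$, so $g_{F,a}$ divides $g_{F,b}$. ∎

**Lemma 6.4.** *Let $\{w,w'\}$ be an edge, and let $F$ be any of the four facets meeting it. Then $y_F$ is a polynomial of degree one in $y_H$ over $A$. No monomial of $g_F$ is divisible by $u_wu_{w'}$.*

*Proof.* The polynomials $g_i=g_{G_i}\in\kappa[u,u']$ define graphs of two distinct Möbius transformations. By Lemma 5.2(a), none of $g_1$, $g_2$, $g_1/g_2$ is constant on $C$. The function $u$ has a double pole at one point $p$ of $C$, and $u'$ has a double pole at one point $p'$. Call a point $q\ne p,p'$ *fixed* if $u(q),u'(q)\in\kappa$.

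*Step 1: fixed zeros.* A common zero $q\ne p,p'$ of $g_1$ and $g_2$ is fixed. We claim that the same holds if $q$ is a zero of odd order of some $g_i$. By Definition 5.3 at the vertex $w'$, the field $A(C)(y_{G_i})$ lies in $Ak_{v'w'}$. It is ramified over $u(q)$, so $u(q)\in\overline{\kappa(z_v)}$. Symmetrically, $u'(q)\in\overline{\kappa(z_{v'})}$. These two values are related by a Möbius transformation over $\kappa$, so both lie in $\kappa$.

*Step 2: deformations of $C$.* Extend a $\kappa$-derivation $\delta$ of $A$ to $A(C)$. For functions $\varphi,\psi$ on $C$, put
$$\{\varphi,\psi\}=\delta\varphi\,d\psi-\delta\psi\,d\varphi.$$
This $1$-form on $C$ does not depend on the extension. Choosing an extension that kills a local coordinate at $q$ shows that
$$\operatorname{ord}_q\{\varphi,\psi\}\ge\operatorname{ord}_q\varphi+\operatorname{ord}_q\psi-1.$$

Let $\eta_\delta=\{u,u'\}$. If $\eta_\delta=0$, then some extension of $\delta$ kills $u$ and $u'$, so $\delta=0$ by Lemma 5.2(b). Thus the forms $\eta_\delta$ make up a two-dimensional vector space over $A$.

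They are regular away from $p,p'$. At a zero $q\ne p,p'$ of $g_i$, the form $\{u,g_i\}$ is a unit times $\eta_\delta$. Therefore $\operatorname{ord}_q\eta_\delta\ge\operatorname{ord}_qg_i-1$. If $q$ is fixed, we may replace $u$ by $u-u(q)$, and so
$$\operatorname{ord}_q\eta_\delta\ge\operatorname{ord}_qg_i\qquad(q\text{ fixed}).\tag{6.1}$$
With Step 1, these bounds give
$$2\operatorname{ord}_q\eta_\delta\ge\operatorname{ord}_q(g_1g_2)\qquad(q\ne p,p').\tag{6.2}$$

*Step 3: $p=p'$.* Suppose otherwise. Put $x=1/u$ and $h_i=xg_i\in\kappa[x,u']$, and let $e=\max_i\operatorname{ord}_ph_i$. Then $\operatorname{ord}_p\{x,u'\}\ge e+1$. For $e=0$ this follows from $\operatorname{ord}_px=2$. For $e>0$, use that $\{x,h_i\}$ is a unit times $\{x,u'\}$ when $h_i(p)=0$.

Hence $\operatorname{ord}_p\eta_\delta\ge e-3$, while $\operatorname{ord}_p(g_1g_2)\le2e-4$. The same argument applies at $p'$. By (6.2), for $\delta\neq0$ the quadratic differential $\eta_\delta^2/(g_1g_2)$ has divisor at least $-2p-2p'$. Its degree is $-4$, so equality holds. All the $\eta_\delta$ are then proportional, a contradiction.

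*Step 4: conclusion.* Take $s=y_H$ as a coordinate on $C$. Then $u,u'$ are quadratic polynomials in $s$, and $y_{H'}$ has degree one. The polynomials $\eta_\delta/ds$ have degree at most three and form a two-dimensional space. So their greatest common divisor $\chi$ has degree at most two.

By (6.2), $g_1g_2$ divides $\chi^2$ in $A[s]$. As both factors are nonconstant, neither has degree four. So neither $g_i$ contains $uu'$, and each has degree one or two in $s$.

Suppose that $g_1$ has degree one. The ratio of the leading coefficients of $u$ and $u'$ then lies in $\kappa$, so the cubic term of every $\eta_\delta/ds$ vanishes. Hence $\deg\chi\le1$, and $g_1,g_2$ have the same single zero. This zero is fixed, so it is simple for $g_2$ by (6.1). Then $g_1/g_2$ is constant, a contradiction.

Suppose that $g_1$ has two simple zeros. These are fixed, and they are all the zeros of $\chi$. By (6.1), $g_2$ divides $g_1$. Since $g_2$ also has degree two, we reach the same contradiction.

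Therefore $g_1$, and likewise $g_2$, is the square of a polynomial of degree one. ∎

*Proof of Theorem 2.8, "only if" part.* Let $y_i$ and $y_i'$ belong to the facets $v_i=0$ and $v_i=1$. Put $k_0=[\{000,100,010,001\}]$ and $U=u_{111}$. Over $k_0$, the elements $u_{011},u_{101},u_{110}$ are nonconstant affine functions of $y_1^2,y_2^2,y_3^2$, respectively. Thus $y_1,y_2,y_3$ is a transcendence basis over $k_0$.

Lemma 6.4, applied to the three edges at $111$, gives $\partial^2y_i'/\partial y_j^2=0$ and $\partial y_i'/\partial y_j\ne0$. So $y_i'$ is a polynomial over $k_0$, of degree exactly one in each $y_j$. The same lemma shows that the coefficient $a_i$ of $U$ in the polynomial $(y_i')^2$ lies in $k_0^*$. With $P_i=y_i'/\sqrt{a_i}$, we obtain
$$U=P_i^2+Q_i(y_j^2,y_l^2),\qquad\{i,j,l\}=\{1,2,3\},$$
where $Q_i$ has degree exactly one in each argument.

It follows that $(P_1-P_2)(P_1+P_2)=ay_1^2+by_2^2+c$, with $a,b,c\in k_0[y_3]$ and $ab\ne0$. Both factors involve $y_1$, so this conic in $(y_1,y_2)$ is reducible, and $c=0$. Hence $P_1$ is homogeneous of degree one in $(y_1,y_2)$. In the same way, it is homogeneous of degree one in $(y_1,y_3)$. Thus
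$$P_i=\beta_i(m_iy_i+y_jy_l),\qquad \beta_i,m_i\in k_0^*.$$

Comparing the three expressions for $U$ shows that $\lambda=\beta_i^2m_i$ does not depend on $i$. For some $c_0\in k_0$, we get
$$U=\lambda\big(m_1y_1^2+m_2y_2^2+m_3y_3^2+2y_1y_2y_3-m_1m_2m_3\big)+c_0,\tag{6.3}$$
$$(y_i')^2/a_i=U-c_0+\frac{\lambda}{m_i}\big(y_j^2-m_im_l\big)\big(y_l^2-m_im_j\big).\tag{6.4}$$

By (6.4), $(y_1')^2$ contains the monomial $u_{110}u_{101}$. Our argument applies to any labeling of the cube, so each $g_F$ contains both diagonal products. With $p,q,r,t$ in cyclic order, we can write
$$g_F=a(u_p-s_p)(u_r-s_r)+b(u_q-s_q)(u_t-s_t)+\gamma_F,$$
with complex coefficients and $ab\ne0$.

For both facets $v_1=1$ and $v_2=1$, formula (6.4) identifies $s_{110}$ as the value of $u_{110}$ at which $y_3^2=m_1m_2$. By relabeling, each $s_v$ is independent of the facet. Translate the $u_v$ so that all $s_v$ vanish. Then (6.4) shows that $c_0$ is a constant multiple of $1/u_{100}$, and also of $1/u_{010}$. So $c_0=0$, and by relabeling every $\gamma_F$ is zero.

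Rescale $y_1,y_2,y_3$ and $u_{011},u_{101},u_{110}$ by constants so that the $y_i^2$ become the binomials of Section 2. Then $m_1m_2=u_{100}u_{010}$, and similarly for the other pairs. Hence $(m_1,m_2,m_3)=\pm(u_{100},u_{010},u_{001})$. Changing the sign of $y_1$ if necessary, we take the plus sign.

The coefficient of $u_{110}u_{101}$ in (6.4) for $i=1$ now shows that $\lambda u_{000}^2$ is a complex constant. Rescale $U$ to make it $1$. Then (6.3) is exactly (2.1), so $K(u)=0$. ∎

## 7 Proofs of the remaining results from Section 2

*Proof of Theorem 2.8, "if" part.* Let $f$ be of Kashaev type. Then $u_v\in[\{v\}]$, so (2.1) and its reflections show that $f$ is solvable by facets.

For $F\not\ni w$, let $\nu$ extend the valuation of $\mathbb C(u_{V\setminus w})$ defined by the binomial of $F$. This binomial is a simple factor of the discriminant, so some inertia element $\tau$ moves $u_w$. By (2.1), the residue of $u_w$ is nonconstant, so $\nu$ is trivial on $[\{w\}]$. If $\tau$ fixed $z_w$, it would fix $u_w$ by (F3). Hence $\tau$ moves $z_w$.

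The valuation $\nu$ is nontrivial on $[F]$ and trivial on $k_{vw}$ for each $v\in F$. It therefore defines a branch polynomial at $w$ involving exactly the variables of $F$. ∎

*Proof of Theorem 2.5.* Clearly (a) implies (b). Adjoin the $N^d$ non-initial values in lexicographic order. If the total degree is less than $2^{N^d}$, then some step has degree one, so (b) implies (c). If all reflections of $f$ are coherent, then (d) follows from Proposition 2.7 and Theorem 2.8.

It remains to deduce (a) from (d) when $f$ is reflection-invariant. The elements $u_v$ constructed in Sections 5 and 6 are determined by $f$ up to constant factors. Each reflection $\pi$ extends to an automorphism of $\Omega$. This automorphism sends $u_v$ to a multiple of $u_{\pi v}$, and $g_F$ to a multiple of $g_{\pi F}$. Consequently $z_v=R(u_v/c_v)$ for a single rational function $R$ and constants $c_v$.

The automorphism sends $u_v/c_v$ to $\zeta_vu_{\pi v}/c_{\pi v}$, where $\zeta_v$ lies in the group $Z=\{\zeta:R(\zeta t)=R(t)\}$. Comparing the binomials of two opposite facets gives $\prod_vc_v^{(-1)^{|v|}}\in Z$. Multiplying $c_{111}$ by an element of $Z$, we may assume that this product is $1$. Then $c_v=e^{q(v)}$ for a polynomial $q$ of degree at most two.

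By the K-hexahedron equations [9, Section 2], $K$ has a generic solution $(\xi_s)$ whose values are rational in its initial values and in the square roots of the $3N^2$ initial binomials. The equation $K=0$ is preserved when $u_v$ is multiplied by the exponential of an affine function of $v$. Thus $x_s=R(e^{-q(s)}\xi_s)$ is a generic solution of $f$, and
$$D_f(N)\le2^{3N^2}(\deg R)^{3N^2+3N+1}.\qquad∎$$

*Proof of Corollary 2.10.* (a) The quadratic formula shows that $f$ is solvable by facets. The given factor of $f_F$ divides no other $f_G$, so $f$ is nondegenerate. By Theorem 2.8, $d=3$ and $z_v=R_v(u_v)$.

Let $x$ be the neighbor of $v$ outside $F$. The quadratic cover $k_{vx}(z_v,z_x)$ of the $z_v$-line has an essential branch point. Every point of $k_{vx}E_{F,v}$ above it therefore has even ramification index. By Proposition 5.6, only one of them is ramified, with index two. Hence $2\deg R_v=2$.

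(b) Work over the algebraic closure $k\cong\mathbb C$ of the field generated by the non-corner variables. Over $k$, the factors of an irreducible polynomial are conjugate, so they have the same degrees in the corner variables. In particular, the hypothesis on the $f_i$ persists. Also, $f$ remains irreducible, since otherwise its discriminant would be a square. By the symmetries of $f$ and the $f_i$, part (a) applies over $k$.

Suppose that $u_v=\infty$ corresponds to a finite value of $z_v$. Each of the three facet polynomials involving $z_v$ then has two roots in $z_v$, namely the two branch points of the associated quadratic cover. The discriminant at the opposite corner would have degree at least six in $z_v$, whereas its degree is at most four. So $u_v$ is an affine function of $z_v$. ∎

*Proof of Corollary 2.11.* The hyperdeterminant is irreducible and reflection-invariant [4, Chapter 14]. By Theorem 2.5 and symmetry, it suffices to check nondegeneracy for $w=0$ and $F=\{v_d=1\}$.

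Write $\sum_{v\ne0}z_vt^v=P_0+t_dP_1$, where $P_0,P_1$ are polynomials in $t_1,\dots,t_{d-1}$. Viewing $t_d$ as a Lagrange multiplier, we see that the negative of each critical value of $P_0$ on $\{P_1=0\}$ is a solution $z_0$.

Let $g$ be the hyperdeterminant of $P_1$, which involves all the variables of $F$. At a general point of $\{g=0\}$, the hypersurface $P_1=0$ has an ordinary double point [4, Chapter 1]. Nearby, $P_1=\sum\xi_j^2-\epsilon$ in suitable local coordinates, where $\epsilon$ is a local equation for $\{g=0\}$. For general $P_0$, there are then two critical values $c_0\pm c_1\sqrt\epsilon+O(\epsilon)$, with $c_1\ne0$. A loop around $\{g=0\}$ exchanges them, so $g$ is a branch polynomial. ∎
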